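# Sharp Enhancement Factors for Max-Perm: Bipartite Gaussian Boson Sampling, Incremental Search, and the Optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Max-Perm problem asks for the $k\times k$ submatrix of an $n\times n$ matrix with the largest squared permanent. Yu et al. proposed it as the model optimization task for bipartite Gaussian boson sampling (BipartiteGBS). For Gaussian matrices they estimated an enhancement over uniform sampling of about $0.22k$ at $n=k^2$. We determine the attainable enhancements whenever $k$ and $n/k$ tend to infinity. Postselected BipartiteGBS attains $(1+o(1))(k+1)$, whereas the optimum is $[(2/e+o(1))\ln(n/k)]^k$. We give a classical algorithm that reaches $[(4/(e^2-1)+o(1))\ln(n/k)]^k$ in $O(nk)$ operations. Its base is a fraction $1/\sinh 1\approx0.851$ of the optimal one. No algorithm that builds its submatrix incrementally achieves a larger base, whatever its computing power. Repeated BipartiteGBS needs $(n/k)^{(2/\sinh1+o(1))k}$ shots to reach the same value.

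## I. Introduction

Boson sampling [1] and Gaussian boson sampling (GBS) [2] produce outcomes with probabilities given by squared permanents and hafnians. BipartiteGBS [3] lets one program the permanents of the submatrices of an arbitrary matrix. Arrazola, Bromley and Rebentrost [4] suggested using such a bias for optimization, taking as objective the function that the device samples. Yu et al. [5] carried this idea to BipartiteGBS. They introduced Max-Perm, derived a closed-form enhancement factor for Gaussian matrices, and used it to motivate a heuristic for directed Hamiltonian cycles.

An enhancement factor should be judged against the optimum and against efficient classical search. To our knowledge, neither benchmark was known for Max-Perm. The classical samplers of Refs. [6, 7] require nonnegative entries. Results on the moments [8, 9] and anticoncentration [10] of Gaussian permanents concern a single matrix, not a maximum over overlapping submatrices.

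The closest solved problem is that of the submatrix with the largest *average*. Bhamidi, Dey and Nobel [11] found its optimum. Gamarnik and Li [12] introduced an incremental greedy procedure reaching a fraction $2\sqrt2/3$ of it, and Bhamidi, Gamarnik and Gong [13] proved this fraction optimal for a class of online algorithms. We borrow the alternating construction of Ref. [12]. The permanent, however, is nonlinear and subject to cancellation, and it leads to different weights and a different threshold.

**Contributions.** Table I summarizes our results. We correct the factor of Ref. [5] and prove that the corrected value holds for typical individual matrices. We then find the optimum. Our main result raises the efficiently attainable enhancement from linear to superexponential in $k$, with a base that is optimal among incremental algorithms. All results concern the Gaussian model of Ref. [5]. We make no claim about its numerical experiments on Hamiltonian cycles.

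| Method | Enhancement over uniform sampling | Source |
|---|---|---|
| BipartiteGBS, earlier estimate at $n=k^2$ | $(e^{-3/2}+o(1))k$ | Ref. [5] |
| BipartiteGBS, postselected | $(1+o(1))(k+1)$ | Theorem 1 |
| Weighted greedy search | $[(4/(e^2-1)+o(1))L]^k$ | Theorem 3 |
| Any incremental algorithm | at most $[(4/(e^2-1)+o(1))L]^k$ | Theorem 4 |
| Optimum | $[(2/e+o(1))L]^k$ | Theorem 2 |

*Table I. **Enhancement factors for Gaussian Max-Perm.** Here $L=\ln(n/k)$, $4/(e^2-1)\approx0.626$ and $2/e\approx0.736$.*

**Organization.** Sec. II fixes the model. Sec. III treats sampling and the optimum. Sec. IV presents the algorithm and the matching upper bound. The Appendix proves three auxiliary lemmas.

## II. BipartiteGBS and Max-Perm

Let $X$ be an $n\times n$ matrix of independent standard complex Gaussians, each with density $\pi^{-1}e^{-|z|^2}$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

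BipartiteGBS encodes a multiple $C$ of $X$ with $\|C\|<1$. A collision-free outcome with occupied mode sets $S,T$ of equal size has probability $\det(I-C^\dagger C)\,|\operatorname{Per}C_{S,T}|^2$ [3].

**Definition 1 (Max-Perm [5]).** Among $S,T\subseteq[n]$ with $|S|=|T|=k$, maximize
$$W(S,T)=|\operatorname{Per}X_{S,T}|^2/k!.$$

The known moments are $\mathbb EW=1$ and $\mathbb EW^2=k+1$ [1]. Put
$$Z_t=\binom nk^{-2}\sum_{S,T}W(S,T)^t .$$
Uniform sampling gives mean value $Z_1$. Now condition BipartiteGBS on $k$ photon pairs and no collisions. The determinant and the scale of $C$ cancel, so the distribution and its enhancement factor are exactly
$$P_{\rm GBS}(S,T)=\binom nk^{-2}\frac{W(S,T)}{Z_1},\qquad R=\frac{Z_2}{Z_1^2}. \tag{1}$$
We will see that $Z_1\to1$. Thus $W(S,T)$ itself measures the enhancement achieved by an output $(S,T)$.

Unless stated otherwise, limits are along any sequence with $k\to\infty$ and $L=\ln(n/k)\to\infty$. "With high probability" (whp) means with probability $1-o(1)$. By Stirling's formula,
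$$W^{1/k}=(1+o(1))\,\frac ek\,|\operatorname{Per}X_{S,T}|^{2/k}. \tag{2}$$

## III. Approximate Optimization by Sampling

### A. The enhancement factor of BipartiteGBS

The closed form in Ref. [5] can be rewritten as
$$R_{\rm Per}=(k+1)\prod_{j<k}\frac{(1-j/n)^2}{1+j/n}.$$
It is obtained by setting the collision-free probability to one in the denominator of the conditional distribution, which leaves that distribution unnormalized. With the normalization (1), the product disappears.

**Theorem 1.** *For all $k\ge1$ and $n\ge8k$,*
$$\operatorname{Var}Z_1\le2(k/n)^2,\qquad \operatorname{Var}\frac{Z_2}{k+1}\le48(k/n)^2 .$$
*Hence $R/(k+1)-1$ is of order $k/n$ in probability as $k/n\to0$.*

The proof bounds, in effect, the purities of reduced states of a bosonic state. Ref. [14] takes a related approach to second moments in boson sampling.

*Proof.* Fix $t\in\{1,2\}$ and put $Q(Y)=(\operatorname{Per}Y)^t$ for $k\times k$ matrices $Y$. Use the Gaussian inner product $\langle F,F'\rangle=\mathbb E\bar FF'$. The monomials $Y^\gamma$ are orthogonal, with squared norm $\gamma!$. Parseval's identity in the complex Hermite basis gives, for every polynomial $f$ in $X,\bar X$,
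$$\operatorname{Var}f=\sum_{(\alpha,\beta)\ne(0,0)}\frac{|\mathbb E\,\bar\partial^\alpha\partial^\beta f|^2}{\alpha!\,\beta!}.$$
We apply this to $f=Z_t/\mathbb EZ_t$, the average of $|Q(X_{S,T})|^2/\langle Q,Q\rangle$ over $(S,T)$.

Multiplying a row or column by a phase preserves the Gaussian law. So $\langle\partial^\alpha Q,\partial^\beta Q\rangle=0$ unless the integer matrices $\alpha,\beta$ have the same vector $\lambda$ of row sums and the same vector $\nu$ of column sums. Each of these sums must be at most $t$. If $\alpha$ has total degree $d$, it therefore occupies $p\ge\lceil d/t\rceil$ rows and $q\ge\lceil d/t\rceil$ columns.

A fraction $\pi_p\pi_q$ of the pairs $(S,T)$ contains these rows and columns, where
$$\pi_p=\binom kp\Big/\binom np\le(k/n)^p.$$
There are $(\pi_p\pi_q)^{-1}$ times as many placements of the support in $[n]^2$ as in $[k]^2$. Since $Q$ is invariant under row and column permutations,
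$$\operatorname{Var}f=\sum_{\substack{\alpha,\beta\text{ on }[k]^2\\(\alpha,\beta)\neq(0,0)}}\pi_p\pi_q\frac{|\langle\partial^\alpha Q,\partial^\beta Q\rangle|^2}{\alpha!\,\beta!\,\langle Q,Q\rangle^2}.$$
Let $w(\lambda,\nu)$ be the sum of $\langle\partial^\alpha Q,\partial^\alpha Q\rangle/(\alpha!\langle Q,Q\rangle)$ over all $\alpha$ with margins $\lambda,\nu$. The Cauchy–Schwarz inequality gives
$$\operatorname{Var}f\le\sum_{d\ge1}(k/n)^{2\lceil d/t\rceil}\sum_{|\lambda|=|\nu|=d}w(\lambda,\nu)^2. \tag{3}$$

Write $Q=\sum_\gamma c_\gamma Y^\gamma$. Every $\gamma$ that occurs has all margins equal to $t$, and
$$\frac{\langle\partial^\alpha Q,\partial^\alpha Q\rangle}{\alpha!}=\sum_\gamma|c_\gamma|^2\gamma!\prod_{i,j}\binom{\gamma_{ij}}{\alpha_{ij}}.$$
Vandermonde's identity then yields
$$\sum_\nu w(\lambda,\nu)=b(\lambda):=\prod_i\binom t{\lambda_i},\qquad\sum_\lambda w(\lambda,\nu)=b(\nu).$$

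The value $w=w(\lambda,\nu)$ depends only on the permutation orbits $O_\lambda,O_\nu$. Hence $|O_\nu|w\le b(\lambda)$ and $|O_\lambda|w\le b(\nu)$. This pair of orbits thus contributes at most $b(\lambda)b(\nu)$ to the inner sum in (3). That sum is therefore at most $(\sum_{\rm orbits}b)^2$.

For $t=1$ there is at most one orbit, with $b=1$. So $\operatorname{Var}Z_1\le\sum_{d\ge1}(k/n)^{2d}\le2(k/n)^2$.

For $t=2$ the orbit with $j$ entries equal to two has $b=2^{d-2j}$, so $\sum_{\rm orbits}b\le\frac43\,2^d$. Thus (3) is at most
$$\frac{20}9\sum_{p\ge1}(16k^2/n^2)^p\le48(k/n)^2 .$$
Chebyshev's inequality gives the statement about $R$. ∎

### B. The optimum

We need three lemmas, proved in the Appendix. The first two control large permanents, and the third controls cancellation.

**Lemma 1.** *Let $Z$ be an $a\times b$ standard complex Gaussian matrix with $a,b\le k$, and let $s\geq0$. With probability at least $1-e^{-s^2}$, one can write $Z=M+E$ with $\|M\|_F\le s$ and $\|E\|\le6\sqrt k$.*

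**Lemma 2.** *Fix $\Gamma$. Let $M,E$ be $k\times k$ matrices with $\sum_{a,b}|M_{ab}|\le k\sigma$, $\|M\|_F\le\Gamma\sigma$ and $\|E\|=o(\sigma)$. Then*
$$|\operatorname{Per}(M+E)|^{1/k}\le(1+o(1))\,\sigma/e .$$

Call a random $k\times k$ matrix *$N$-regular* if its entries split into $N$ independent groups with the following properties. Each group lies within one row or one column. Each is a standard complex Gaussian vector, possibly with its component along one fixed unit vector replaced by an independent uniform variable on the unit disc.

**Lemma 3.** *Let $M$ be deterministic.*

*(a) If $E$ has finite mean norm and $e^{i\varphi}E$ has the law of $E$ for all $\varphi$, then $\mathbb E\ln|\operatorname{Per}(M+E)|\ge\ln|\operatorname{Per}M|$.*

*(b) If $E$ is $N$-regular and $\delta>0$, then $\operatorname{Var}\ln|\operatorname{Per}(M+\delta E)|\le C_0N$ for an absolute constant $C_0$.*

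We also use Gaussian isoperimetry [15] in the following form. For a standard complex Gaussian array $Z$ and a closed set $\mathcal A$ of probability at least $e^{-\eta}$,
$$\Pr[\operatorname{dist}_F(Z,\mathcal A)>\sqrt\eta+s]\le e^{-s^2}. \tag{4}$$
The term $\sqrt\eta$ may be omitted if $\mathcal A$ has probability at least $1/2$.

**Theorem 2.** *With high probability, $\max_{S,T}W(S,T)=[(2/e+o(1))L]^k$.*

*Proof.* **Upper bound.** Fix $x>0$ and apply Lemma 1 with $s^2=xkL$. Since $\sum|M_{ab}|\le k\|M\|_F$, Lemma 2 applies with $\sigma=s$. By (2), each fixed $(S,T)$ satisfies
$$\Pr[W^{1/k}>(x+o(1))L/e]\le e^{-xkL}. \tag{5}$$
There are at most $e^{2kL+2k}$ pairs. A union bound with any $x>2$ proves the upper bound.

**Lower bound.** We combine a weak second-moment estimate with concentration, a strategy due to Frieze [16]. Fix $\varepsilon,\delta\in(0,1)$. Write
$$X=(X'+\delta X'')/\sqrt{1+\delta^2}$$
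with $X',X''$ independent and standard. For a $k\times k$ matrix $Y$, define
$$h(Y)=\mathbb E_Z\ln|\operatorname{Per}(Y+\delta Z)|,$$
where $Z$ is standard Gaussian.

The derivative of $h$ in a unit direction $\Delta$ is the covariance of $\ln|\operatorname{Per}(Y+\delta Z)|$ with $2\operatorname{Re}\operatorname{tr}(\Delta^\dagger Z)/\delta$. By Lemma 3(b), $h$ is Lipschitz in the Frobenius norm with constant $\Lambda=\sqrt{2C_0k}/\delta$.

Put $s^2=2(1-\varepsilon)kL$ and $g=k^{-1}\sum_{i\in S,j\in T}X'_{ij}$, a standard complex Gaussian. Define the event
$$\mathcal A_{S,T}=\Big\{\operatorname{Re}g\ge s,\quad h(X'_{S,T})\ge\ln\big[k!(s/k)^k\big]-2\Lambda\Big\}.$$
Given $g$, the matrix $X'_{S,T}$ is the constant matrix with entries $g/k$ plus a projected standard Gaussian. By Lemma 3(a), the conditional mean of $h$ is at least $\ln[k!(|g|/k)^k]$. By the Gaussian Poincaré inequality [15], its conditional variance is at most $\Lambda^2$. Chebyshev's inequality gives
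$$\Pr(\mathcal A_{S,T})\ge\tfrac34\Pr(\operatorname{Re}g\ge s)=\Omega(e^{-s^2}/s).$$

Consider two submatrices sharing $a$ rows and $b$ columns. If $ab=0$, their events are independent. Otherwise their statistics $g,g'$ have correlation $\varrho=ab/k^2$. Both events then occur with probability at most
$$\Pr[\operatorname{Re}(g+g')\ge2s]\le e^{-2s^2/(1+\varrho)}\le e^{-2s^2}e^{(1-\varepsilon)L(a+b)}.$$
Here we used $2\varrho/(1+\varrho)\le\sqrt\varrho\le(a+b)/(2k)$.

Two uniform $k$-sets share exactly $a$ elements with probability at most $\binom ka e^{-aL}$. With $y=ke^{-\varepsilon L}=o(k)$, the number $\mathcal N$ of events that occur therefore satisfies
$$\frac{\mathbb E\mathcal N^2}{(\mathbb E\mathcal N)^2}\le1+O(s^2)(e^y-1)^2\le1+O(s^2y^2)e^{2y}=e^{o(k)}.$$
The last step uses $s^2y^2=o(k^3)$. Hence $\Pr(\mathcal N>0)\ge e^{-o(k)}$.

By (4), whp $X'$ lies within distance $o(\sqrt k)$ of a matrix with $\mathcal N>0$. The Lipschitz bound then gives a pair $(S,T)$, depending only on $X'$, with
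$$h(X'_{S,T})\ge\ln[k!(s/k)^k]-o(k).$$
By Lemma 3(b) applied to $X''$, whp $\ln|\operatorname{Per}(X'+\delta X'')_{S,T}|$ is within $o(k)$ of $h(X'_{S,T})$. Consequently,
$$W(S,T)^{1/k}\ge(1-o(1))\frac{2(1-\varepsilon)}{e(1+\delta^2)}L.$$
Letting $\varepsilon,\delta\to0$ completes the proof. ∎

### C. The cost of repeated sampling

**Corollary 1.** *Fix $\theta\in(0,1)$ and let $\mathcal G$ be the set of pairs with $W^{1/k}\ge2\theta L/e$. With high probability, $\mathcal G$ has mass $(n/k)^{-(2\theta+o(1))k}$ under both uniform sampling and $P_{\rm GBS}$.*

*Proof.* By Theorems 1 and 2, whp $1/2\le W/Z_1\le2L^k$ throughout $\mathcal G$. Since $L^k=e^{o(kL)}$, it suffices to treat uniform sampling. The upper bound follows from (5) and Markov's inequality.

For the lower bound, fix $\theta'\in(\theta,1)$ and put $n'=\lceil ke^{\theta'L}\rceil$. By Theorem 2, each fixed $n'\times n'$ submatrix contains a member of $\mathcal G$ whp. By Markov's inequality, whp at least half of these submatrices do. A uniform pair can be drawn by first drawing a uniform $n'\times n'$ submatrix. So $\mathcal G$ has mass at least $\frac12\binom{n'}k^{-2}\ge e^{-(2\theta'+o(1))kL}$. Let $\theta'\downarrow\theta$. ∎

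Thus the photonic bias does not change the leading exponent in the number of shots needed to reach any fixed fraction of the optimal base.

## IV. Incremental Search for Large Permanents

We now construct the submatrix one line at a time. Lines chosen early are tested on few entries, so the resulting matrix is inhomogeneous. The weights below compensate for this optimally.

### A. The weight profile

Let $c=4/(1-e^{-2})$. Define an increasing bijection $x\mapsto r(x)$ of $[0,1]$ by
$$x=c\int_0^{r}s(2-s)e^{-2s}\,ds=\frac{1-(1+2r-2r^2)e^{-2r}}{1-e^{-2}}.$$
Put
$$u(x)=e^{r(x)/2},\qquad A(x)=\int_0^xu^2=c\,r^2e^{-r}.$$
The function $u$ increases continuously from $1$ to $\sqrt e$. The function $\phi=u/(2\sqrt A)=e^r/(2\sqrt c\,r)$ is decreasing on $(0,1]$.

The derivative of $r^2(1-r)e^{-2r}$ is $(1-2r)\,r(2-r)e^{-2r}$, so $\int_0^1r\,dx=1/2$. Since $u\sqrt A=\sqrt c\,r$, it follows that
$$\int_0^1\ln u\,dx=\frac14,\qquad2\int_0^1u\sqrt A\,dx=\sqrt c. \tag{6}$$

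Define the symmetric kernels
$$\mu(x,y)=\frac{u(\min(x,y))}{\sqrt{A(\max(x,y))}},\qquad p(x,y)=\frac{u(x)u(y)\mu(x,y)}{\sqrt c}.$$
The kernel $p$ has uniform marginals. Indeed, with $r=r(x)$,
$$\int_0^xp\,dy=r,\qquad\int_x^1p\,dy=e^r\int_r^1(2-s)e^{-s}\,ds=1-r.$$
Moreover, $A(x)\ge x$, so $p\ln p$ and $p\ln\mu$ are integrable.

The discrete weights are $u_a=u((a-1)/k)$ for $a\in[k]$. As $u$ is increasing,
$$\sum_{a\le b}u_a^2\le kA(b/k). \tag{7}$$

### B. Weighted greedy search

**Algorithm 1.** *Input:* $X$ and $k$. Set $\rho=\sqrt L-2$.

1. Select row 1 and mark it as scanned.
2. Alternately add a column and a row until there are $k$ of each.
3. To add a column when rows $i_1,\dots,i_a$ are selected, let $w$ be the unit vector proportional to $(u_1,\dots,u_a)$. Scan the previously unscanned columns $j$ in order. For each, compute $\xi=\sum_lw_lX_{i_lj}$ and accept $j$ with probability
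$$\mathbf 1\{|\xi-\rho|\le1\}\,e^{|\xi|^2-(\rho+1)^2}.$$
Stop at the first acceptance.
4. Add rows in the same way, with the roles of rows and columns exchanged.

If the unscanned lines run out, complete the output arbitrarily. Each line is scanned at most once. Given the weights, the cost is therefore $O(nk)$ real-arithmetic operations. No permanent is evaluated.

**Theorem 3.** *With high probability, Algorithm 1 returns a pair with*
$$W\ge\left[\left(\frac4{e^2-1}-o(1)\right)L\right]^k .$$

*Proof.* **Law of the output.** Run the algorithm on an infinite extension of $X$. Every test reads entries that no earlier test has read. So each test accepts with probability
$$e^{-(\rho+1)^2}=(k/n)\,e^{2\sqrt L-1}.$$
The expected number of tests is $o(n)$, and whp the run stays inside $X$.

In an accepted test, $\xi$ is uniform on the unit disc about $\rho$. The component of the tested vector orthogonal to $w$ remains an independent standard Gaussian. The $2k-1$ accepted vectors are independent and partition the output $Y$, whose rows and columns we list in order of selection.

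Hence $Y=M+E$, where $E$ is $(2k-1)$-regular and phase invariant. The matrix $M$ is deterministic and consists of the vectors $\rho w$. By Lemma 3, whp
$$\ln|\operatorname{Per}Y|\ge\ln\operatorname{Per}M-o(k). \tag{8}$$

**Permanent of the mean.** By (7),
$$M_{ab}\ge\frac\rho{\sqrt k}\,\frac{u_{\min(a,b)}}{\sqrt{A(\max(a,b)/k)}}.$$
Thus $M_{\lceil kx\rceil,\lceil ky\rceil}\ge\rho k^{-1/2}\mu_k(x,y)$, where $\mu_k\to\mu$ almost everywhere and $\mu_k\ge A(1)^{-1/2}$.

For every doubly stochastic matrix $P$,
$$\ln\operatorname{Per}M\ge\sum_{a,b}P_{ab}\ln\frac{M_{ab}}{P_{ab}}-k. \tag{9}$$
This is the standard scaling bound [17]. To check it, write the positive matrix $M$ as $D_1BD_2$, with $D_1,D_2$ positive diagonal and $B$ doubly stochastic. The van der Waerden inequality [18] gives $\operatorname{Per}B\ge k!/k^k\ge e^{-k}$. Gibbs' inequality gives $\sum P_{ab}\ln(B_{ab}/P_{ab})\le0$. Together they give (9).

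Let $P_{ab}$ be $k$ times the integral of $p$ over the $(a,b)$ cell of the $k\times k$ grid on $[0,1]^2$. Then $P$ is doubly stochastic. Jensen's inequality gives
$$\sum P_{ab}\ln P_{ab}\le k\iint p\ln p-k\ln k.$$
By (9), Fatou's lemma and (6),
$$\frac1k\ln\operatorname{Per}M\ge\ln\frac{\rho\sqrt k}e+\iint p\ln\frac\mu p-o(1)=\ln\frac{\rho\sqrt k}e+\frac{\ln c-1}2-o(1).$$
So $(\operatorname{Per}M)^{1/k}\ge(1-o(1))e^{-3/2}\sqrt{ckL}$. Equations (2) and (8) now give $W^{1/k}\ge(1-o(1))cL/e^2$, and $c/e^2=4/(e^2-1)$. ∎

The ratio of this base to the optimal one is $2e/(e^2-1)=1/\sinh1$. By Corollary 1, repeated BipartiteGBS needs $(n/k)^{(2/\sinh1+o(1))k}$ postselected shots to match it.

### C. Optimality among incremental algorithms

**Definition 2.** An algorithm is *incremental* if it selects $k$ rows and $k$ columns one at a time, in any adaptive order, and never discards a selection. Each choice may depend arbitrarily on private randomness and on all entries in the rows and columns already selected.

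Algorithm 1 and the procedure of Ref. [12] are incremental. Computing power is unrestricted, so the class includes quantum processing of the visible entries. It differs from the online class of Ref. [13], where the matrix is revealed through growing corners.

**Theorem 4.** *For every $\varepsilon>0$ there is $\kappa>0$ such that, for large $k$ and $L$, every incremental algorithm satisfies*
$$\Pr\left[W^{1/k}\ge\left(\frac4{e^2-1}+\varepsilon\right)L\right]\le e^{-\kappa kL}.$$
*This probability is still $o(1)$ if the algorithm is first given $o(kL/\ln k)$ independent samples from $P_{\rm GBS}$ for the whole matrix $X$.*

*Proof.* Fix a large integer $m$ and put $\kappa=m^{-3}$. Let $Y_{ab}=X_{i_aj_b}$, with rows and columns listed in order of selection.

Split the $2k$ selections into $m$ consecutive epochs of length at most $\lceil2k/m\rceil$. Let $I_l,J_l\subseteq[k]$ be the row and column labels of epoch $l$. Then $Y$ is partitioned into row strips $I_l\times J_{<l}$, column strips $I_{<l}\times J_l$, and diagonal blocks $I_l\times J_l$.

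**Bounds on the blocks.** Define an $n\times k$ array $G$ as follows. If row $i$ is unselected when column $j_b$ is selected, set $G_{ib}=X_{ij_b}$. Otherwise let $G_{ib}$ be a fresh standard Gaussian. The entries of $X$ used here are unseen when $j_b$ is chosen. By induction on $b$, the array $G$ has independent standard Gaussian entries.

Each row strip consists of $|I_l|$ rows of $G$, restricted to an initial segment of its columns. A second array $G'$ plays the same role for the column strips. The diagonal blocks are submatrices of $X$.

For $a\le k$ we have $\binom na\le e^{aL+k}$. Apply Lemma 1 and a union bound to all possible blocks of these three kinds. Outside an event of probability
$$3(k+1)^2e^{2k-2\kappa kL}\le e^{-\kappa kL},$$
every block is the sum of a matrix of operator norm at most $6\sqrt k$ and a matrix of Frobenius norm at most
$$\sqrt{dL}+\sqrt{2\kappa kL}. \tag{10}$$
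Here $d=|I_l|$ for a row strip, $d=|J_l|$ for a column strip, and $d=|I_l|+|J_l|$ for a diagonal block. Assembling the blocks gives $Y=M+E$, with $\|E\|\le18m\sqrt k$ and $\|M\|_F=O(\sqrt{kL})$.

**A weighted sum.** We bound $\sum u_au_b|M_{ab}|$ by applying Cauchy–Schwarz on each block. The diagonal blocks and the second term of (10) together contribute $O(m^{-1/2})\,k\sqrt{kL}$.

Put $x_l=|I_{\le l}|/k$ and $y_l=|J_{\le l}|/k$. By (7), the remaining contribution of row strip $l$, divided by $k\sqrt{kL}$, is at most
$$(x_l-x_{l-1})\,u(x_l)\sqrt{A(y_{l-1})}.$$
Note that $(\sqrt A)'=u\phi$. By uniform continuity of $u$, we may therefore replace this expression by
$$\int_{x_{l-1}}^{x_l}\!dx\int_0^{y_{l-1}}\!dy\;u(x)u(y)\phi(y).$$
The total error over all $l$ tends to zero as $m\to\infty$, uniformly in the partition. Column strips give the same integrals with the two coordinates exchanged.

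Since $\phi$ is decreasing, both $\phi(x)$ and $\phi(y)$ are at most $\phi(\min(x,y))$. The rectangles of integration are disjoint. Whatever the order of selection, the integrals therefore sum to at most
$$\iint_{[0,1]^2}u(x)u(y)\phi(\min(x,y))\,dx\,dy=2\int_0^1u\sqrt A=\sqrt c .$$
Hence $\sum u_au_b|M_{ab}|\le k\sigma$ with $\sigma=(\sqrt c+\varepsilon_m)\sqrt{kL}$, where $\varepsilon_m\to0$ as $m\to\infty$.

**The permanent.** Let $D=\operatorname{diag}(u_a)$. Since $\|D\|^2\le e$ and $L\to\infty$, Lemma 2 applies to $DYD=DMD+DED$. By (6), $(\det D)^{2/k}\to e^{1/2}$. Thus
$$|\operatorname{Per}Y|^{1/k}\le(1+o(1))\,e^{-3/2}(\sqrt c+\varepsilon_m)\sqrt{kL}.$$
Equation (2) gives the first claim once $m$ is large enough.

**Seeding with BipartiteGBS.** Compare $N$ samples from $P_{\rm GBS}$ with $N$ uniform pairs. Uniform pairs are independent of $X$ and count as private randomness, so the first claim applies to them.

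The likelihood ratio between the two experiments is $\prod_{l=1}^NW(S_l,T_l)/Z_1$. Given $X$, Jensen's inequality bounds the $P_{\rm GBS}$-mean of $\ln^+(W/Z_1)$ by $\ln(1+R)$. By Theorem 1, this is $O(\ln k)$ whp.

If $N\ln k=o(kL)$, Markov's inequality shows that the likelihood ratio is at most $e^{\kappa kL/2}$ whp. The success probability is then at most $o(1)+e^{-\kappa kL/2}$. ∎

## V. Conclusions

For Gaussian Max-Perm, postselected BipartiteGBS improves on uniform sampling by a factor asymptotic to $k+1$. The optimum is superexponentially larger. A weighted classical search attains a fraction $1/\sinh1$ of the optimal base, and this fraction is the exact threshold for incremental algorithms. The results are asymptotic, and we do not estimate the sizes at which the limiting constants become accurate.

Two questions remain. First, Theorem 4 does not cover all polynomial-time algorithms, and it is open whether a classical or quantum one can exceed $1/\sinh1$. Second, it would be useful to find the corresponding thresholds for the Max-Haf problem of Ref. [4].

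## Appendix: Proofs of the Lemmas

### A.1. Proof of Lemma 1

A real standard Gaussian $a\times b$ matrix has expected norm at most $\sqrt a+\sqrt b$ [19]. Applying this to the real and imaginary parts gives $\mathbb E\|Z\|\le2\sqrt{2k}$. By Markov's inequality, the set $\{\|E\|\le6\sqrt k\}$ has probability at least $1/2$. Now apply (4). ∎

### A.2. Proof of Lemma 2

Brègman's inequality [20] states that a $0/1$ matrix with at most $d_a\geq1$ ones in row $a$ has permanent at most $\prod_af(d_a)$, where $f(d)=(d!)^{1/d}$. We extend it by convexity, in the spirit of Ref. [21].

Put $\beta=\sigma/\sqrt k$. Write $(|M_{ab}|)=B'+B''$, where $B'$ keeps the entries that are at most $\beta$. Let $r_a$ and $t_a$ be the row sums of $B'$ and $B''$. Then
$$\sum_ar_a\le k\sigma,\qquad\sum_at_a\le\|M\|_F^2/\beta\le\Gamma^2\sigma\sqrt k.$$

Set $d_a=\lfloor r_a/\beta\rfloor+1$. Row $a$ of $B'/\beta$ is a convex combination of $0/1$ vectors with at most $d_a$ ones. By multilinearity and Brègman's inequality, every square submatrix of $B'$ with row set $I$ has permanent at most $\prod_{a\in I}\beta f(d_a)$.

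Now expand each row of $B'+B''$ into its two parts. Assigning columns to the rows taken from $B''$ costs at most the product of their $t_a$. This gives
$$|\operatorname{Per}M_{I,J}|\le\prod_{a\in I}\psi_a,\qquad\psi_a=\beta f(d_a)+t_a.$$

For every $\eta>0$, Stirling's formula gives $f(d)\le(1+\eta)d/e+C_\eta$. Hence $\sum_a\psi_a\le k\sigma'$ with $\sigma'=(1+o(1))\sigma/e$. For $|I|=j\geq1$, the arithmetic–geometric mean inequality yields
$$|\operatorname{Per}M_{I,J}|\le(k\sigma'/j)^j\le\sigma'^{\,j}e^{k-j}.$$
The final bound also holds for $j=0$.

Gurvits's inequality [22] bounds the modulus of the permanent of a $j\times j$ matrix by the $j$th power of its operator norm. Insert both bounds into
$$\operatorname{Per}(M+E)=\sum_{|I|=|J|}\operatorname{Per}M_{I,J}\operatorname{Per}E_{I^c,J^c}.$$
We obtain
$$|\operatorname{Per}(M+E)|\le\sum_j\binom kj^2\sigma'^{\,j}(e\|E\|)^{k-j}\le\Big(\sqrt{\sigma'}+\sqrt{e\|E\|}\Big)^{2k}.$$
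Since $\|E\|=o(\sigma)$, the lemma follows. ∎

### A.3. Proof of Lemma 3

(a) The function $z\mapsto\ln|\operatorname{Per}(M+zE)|$ is subharmonic. Its mean on the unit circle is therefore at least its value at zero. Average over $E$.

(b) The density of $E$ is at most a constant times the Gaussian density. The logarithm of the modulus of a nonzero polynomial in $E$ is therefore square integrable. By the Efron–Stein inequality [15], it suffices to bound the variance in one group, given all the others, by an absolute constant.

The permanent is affine in each group. Unless it is constant in that group, it is a constant multiple of $a+V$, where $V$ is a linear form in the group with a unit coefficient vector. Thus $V=b_1\zeta+b_2\zeta'$ with $|b_1|^2+|b_2|^2=1$. Here $\zeta$ is uniform on the disc and $\zeta'$ is an independent standard Gaussian. In particular, $\mathbb E|V|^2\le1$, and $V$ has density at most $2/\pi<1$.

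Put $K=\max(|a|,2)$ and $U=\ln(|a+V|/K)$. Then $U\le|V|$. For $t\ge1$,
$$\Pr(U<-t)\le\min\{\pi K^2e^{-2t},\,4/K^2\}\le4e^{-t}.$$
The first bound in the minimum comes from the density. The second is trivial if $K=2$. If $K>2$, it holds because the event forces $|V|\ge K/2$. Hence $\mathbb EU^2$ is bounded by an absolute constant. ∎
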